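\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fM{\mathfrak{M}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Finite Ext tests]{Finite Ext tests for graded Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Let $R$ be a commutative finite dimensional local algebra with
canonical module $\omega$.  B\"ohmler and Marczinzik have conjectured
that there is a fixed integer $n$ for which the vanishing of
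$\Ext^i_R(\omega,R)$ in degrees $1 \leq i \leq n$ forces $R$ to be
Gorenstein.

We prove this for positively graded algebras of any given top degree
$s$, in characteristic different from $2$.  One can take $n = 3s$,
whatever the embedding dimension, type, and length.  There are
versions for flat graded algebras over Gorenstein local rings and for
semidualizing modules.

The conjecture itself, which asks for a bound independent of $s$ and
assumes no grading, is not settled here.

\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

Let $R$ be a Cohen--Macaulay local ring with a canonical module
$\omega$.  If $R$ is Gorenstein, then $\omega$ is free, so
\begin{equation}
\label{equ:vanishing}
  \Ext^i_R(\omega,R) = 0
\end{equation}
for each $i \geq 1$.  The converse is the commutative form of a
conjecture of Tachikawa \cite{T}, formulated in \cite{ABS}.

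This paper is about the number of indices $i$ which have to be
inspected.  Our main result bounds this number for graded algebras in
terms of the top degree alone.

\medskip
\noindent
{\em Background on finite tests. }
It was asked in \cite{ABS} if $\dim R + 1$ consecutive positive values
of $i$ are enough.  Short tests are known for some classes of rings,
among them generically Gorenstein rings and rings with $\fm^3 = 0$
\cite{ABS}, and artinian rings of type at most two \cite{HSV}.  For
artinian rings whose type is more than half the length, a test with as
many steps as the type is given in \cite[sec.\ 2]{JL}.  In residue
characteristic $2$, the recent preprint \cite{TP} obtains
non-vanishing in explicit ranges of degrees.

In general, the question has a negative answer.  B\"ohmler and
Marczinzik \cite{BM} found a graded $\mathbb{Q}$-algebra with Hilbert
function $(1,18,27,2)$ which is not Gorenstein but has
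$\Ext^1_R(\omega,R) = 0$.  They went on to conjecture that there is an
integer $n$ such that each commutative finite dimensional local
algebra satisfying \eqref{equ:vanishing} for $1 \leq i \leq n$ is
Gorenstein.

For positively graded rings in characteristic different from $2$,
Tachikawa's conjecture is a theorem; see Lyle, Monta\~no, and
Sather-Wagstaff \cite{LMSW}.  That theorem assumes
\eqref{equ:vanishing} for all positive $i$.

\medskip
\noindent
{\em A test depending only on the top degree. }
We will prove the following.

\smallskip
\noindent
{\bf Theorem A. }
{\em
Let $R = R_0 \oplus \cdots \oplus R_s$ be a commutative finite
dimensional graded algebra over a field $k = R_0$ of characteristic
different from $2$.  If
\[
  \Ext^i_R(\omega,R) = 0 \;\; \mbox{for} \;\; 1 \leq i \leq 3s,
\]
then $R$ is Gorenstein.

If the socle of $R$ is $R_s$, then the range $1 \leq i \leq 2s-1$ is
enough, and the characteristic is arbitrary.
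}

Hence the conjecture from \cite{BM} holds for standard graded algebras
of each fixed Loewy length, away from characteristic $2$.

The grading is only needed relative to a Gorenstein base, and the base
enters the bound only through its dimension.  The next result
therefore includes rings of mixed characteristic, and artinian rings
of arbitrarily large Loewy length with $s$ fixed.

\smallskip
\noindent
{\bf Theorem B. }
{\em
Let $Q$ be a Gorenstein local ring whose residue field $k$ has
characteristic different from $2$.  Let $R = \bigoplus_{j \geq 0} R_j$
be a finitely generated flat commutative $Q$-algebra with $R_0 = Q$.
Suppose that $R \otimes_Q k$ is Cohen--Macaulay, and that its quotient
by some homogeneous system of parameters has top degree $s$.

Let $S$ be the localization of $R$ at its homogeneous maximal ideal.
If
\[
  \Ext^i_S(\omega_S,S) = 0
  \;\; \mbox{for} \;\; 1 \leq i \leq \dim S + 3s,
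\]
then $S$ is Gorenstein.
}

For a standard graded Cohen--Macaulay algebra over a field, one can
take $s$ to be the Castelnuovo--Mumford regularity.  So the test
proposed in \cite{ABS}, started at $i=1$, becomes valid for these
rings when it is lengthened by three times the regularity.

Both theorems come from a statement about arbitrary modules.

\smallskip
\noindent
{\bf Theorem C. }
{\em
Let $R$ be as in Theorem A, and let $M \neq 0$ be a finitely generated
graded module concentrated in degrees $0, \ldots, w$.  Suppose that
\[
  \Tor^R_i(M,M) = 0 \;\; \mbox{for} \;\; 1 \leq i \leq 2w+s.
\]
Then $\dim_k M \geq \dim_k R$, and equality implies that $M$ is free
of rank one.
}

\medskip
\noindent
{\em What is not proved. }
These results fall short of the conjecture from \cite{BM}.  Our bound
grows with $s$, and we do not know if it has to.  We do not treat
algebras without a grading, and our results in characteristic $2$ are
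partial.

The method is not ours.  The idea of splitting the tensor square of a
resolution into symmetric and exterior parts, and comparing their
Hilbert series, comes from \cite{LMSW}.  Hilbert series formulas for
$\Ext$ and $\Tor$ are developed in \cite{ABSa}.  What we add is that
the two identities which are needed become polynomial identities of
degree at most $2w+s$ when they are established in the right order.
They can then be read off from a finite piece of the resolution.

Section \ref{sec:background} fixes notation and collects standard
facts.  Section \ref{sec:square} studies the tensor square of a module
and proves Theorem C (Corollary \ref{cor:C}).  Section
\ref{sec:canonical} turns to canonical modules and proves Theorems A
and B (Theorems \ref{thm:A}, \ref{thm:level}, and \ref{thm:B}).

\section{Background}
\label{sec:background}

Everything in this section is standard.  Our general reference is
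\cite{BH}.

\begin{Setup}
\label{set:blanket}
Until further notice, $k$ is a field and $R = R_0 \oplus \cdots \oplus
R_s$ is a commutative finite dimensional graded $k$-algebra with $R_0
= k$ and $R_s \neq 0$.  It need not be generated in degree $1$.  Its
maximal ideal is $\fm = R_1 \oplus \cdots \oplus R_s$.

Modules are graded and finitely generated.  The Hilbert series of a
graded vector space $X$ is $H_X(t) = \sum_j (\dim_k X_j)t^j$.
\end{Setup}

\begin{Remark}
\label{rmk:resolution}
Let $M$ be a module with $M_j = 0$ for $j < 0$, and let $F$ be its
minimal graded free resolution.  Write $F_i = R \otimes_k V_i$.  By
minimality, $V_i$ is concentrated in degrees $\geq i$.  Hence
\[
  P(t) = \sum_{i \geq 0} (-1)^i H_{V_i}(t)
\]
is a well defined element of $\mathbb{Z}[[t]]$.  Taking Euler
characteristics in each degree gives
\begin{equation}
\label{equ:HP}
  H_M(t) = H_R(t)P(t).
\end{equation}

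The complex $G = F \otimes_R F$ has homology $\Tor^R_*(M,M)$, and
$G_i$ is concentrated in degrees $\geq i$.  So the part of $G$ in a
given degree is a bounded complex of finite dimensional vector spaces,
and
\begin{equation}
\label{equ:low}
  \Tor^R_i(M,M)_e = 0 \;\; \mbox{for} \;\; i > e.
\end{equation}
\end{Remark}

\begin{Remark}
\label{rmk:omega}
The canonical module is $\omega = \Hom_k(R,k)$.  We grade it by
\[
  \omega_j = \Hom_k(R_{s-j},k),
\]
so it is concentrated in degrees $0, \ldots, s$.  We have $\dim_k
\omega = \dim_k R$ and $\dim_k \omega_s = 1$.  The ring $R$ is
Gorenstein if and only if $\omega$ is cyclic.

Since $R \cong \Hom_k(\omega,k)$, adjunction gives
\begin{equation}
\label{equ:ExtTor}
  \Ext^i_R(\omega,R) \cong \Hom_k \big( \Tor^R_i(\omega,\omega),k \big).
\end{equation}
\end{Remark}

\begin{Remark}
\label{rmk:reduction}
Let $S$ be a Cohen--Macaulay local ring with canonical module
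$\omega_S$, and let $z = z_1, \ldots, z_d$ be an $S$-regular sequence
in the maximal ideal.  Then $z$ is $\omega_S$-regular, and
$\omega_S/z\omega_S$ is the canonical module of $S/(z)$; see
\cite[thm.\ 3.3.5]{BH}.

Suppose that $\Ext^i_S(\omega_S,S) = 0$ for $1 \leq i \leq n+d$.
Dividing by one $z_j$ at a time, the long exact sequences give
$\Ext^i_S(\omega_S,S/(z)) = 0$ for $1 \leq i \leq n$.  A free
resolution of $\omega_S$ stays exact in positive degrees modulo $z$.
It follows that
\[
  \Ext^i_{S/(z)} \big( \omega_{S/(z)},S/(z) \big) = 0
  \;\; \mbox{for} \;\; 1 \leq i \leq n.
\]
\end{Remark}

\section{The tensor square}
\label{sec:square}

This section proves Theorem C from the Introduction (Corollary
\ref{cor:C}).

We fix a module $M \neq 0$ with $M_j = 0$ for $j < 0$, and let $w$ be
the largest degree in which it is non-zero.  The notation $F$, $V_i$,
$P$, $G$ is as in Remark \ref{rmk:resolution}, and
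\[
  U = M \otimes_R M.
\]

\begin{Definition}
We say that $M$ is {\em independent up to degree $N$} if
$\Tor^R_i(M,M)_e = 0$ for all $i \geq 1$ and all $e \leq N$.
\end{Definition}

\begin{Remark}
\label{rmk:independent}
By equation \eqref{equ:low}, this holds if $\Tor^R_i(M,M) = 0$ for $1
\leq i \leq N$.
\end{Remark}

\begin{Lemma}
\label{lem:dimension}
If $M$ is independent up to degree $N$, then
\[
  H_U(t)H_R(t) \equiv H_M(t)^2 \pmod{t^{N+1}}.
\]
\end{Lemma}

\begin{proof}
We have $G_n = \bigoplus_{i+j=n} R \otimes_k V_i \otimes_k V_j$, so
\[
  \sum_n (-1)^n H_{G_n}(t) = H_R(t)P(t)^2.
\]
In each degree $e \leq N$, the homology of $G$ is $U_e$, placed in
homological degree $0$.  Hence $H_U \equiv H_RP^2$ modulo $t^{N+1}$.
Multiply by $H_R$ and use equation \eqref{equ:HP}.
\end{proof}

When the characteristic is different from $2$, the involution $x
\otimes y \mapsto y \otimes x$ splits $U$ into eigenspaces $U^+$ and
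$U^-$.  We set
\[
  T(t) = H_{U^+}(t) - H_{U^-}(t).
\]

\begin{Lemma}
\label{lem:trace}
Let $k$ have characteristic different from $2$.  If $M$ is independent
up to degree $N$, then
\[
  T(t)H_R(t^2) \equiv H_M(t^2)H_R(t) \pmod{t^{N+1}}.
\]
\end{Lemma}

\begin{proof}
For $x$ in $F_i$ and $y$ in $F_j$, set $\tau(x \otimes y) = (-1)^{ij}y
\otimes x$.  This is an $R$-linear involution of the complex $G$, and
it induces the above involution of $U$.  So $G$ is the direct sum of
the subcomplexes $G^+$ and $G^-$ on which $\tau$ acts by $+1$ and
$-1$.

In each degree $e \leq N$, the homology of $G^{\pm}$ is $U^{\pm}_e$,
placed in homological degree $0$.  Hence
\begin{equation}
\label{equ:T}
  T(t) \equiv
  \sum_n (-1)^n \big( H_{G^+_n}(t) - H_{G^-_n}(t) \big)
  \pmod{t^{N+1}}.
\end{equation}

Choose a homogeneous basis of each $V_i$.  The tensors $v \otimes v'$
of basis vectors form an $R$-basis of $G$.  If $v \neq v'$, then
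$\tau$ interchanges $v \otimes v'$ and $v' \otimes v$ up to sign.  The
submodule which they span makes equal contributions to $G^+$ and
$G^-$, so it does not affect \eqref{equ:T}.

If $v$ is in $V_i$ and has degree $a$, then $v \otimes v$ lies in
$G_{2i}$, has degree $2a$, and has eigenvalue $(-1)^i$.  It
contributes $(-1)^it^{2a}H_R(t)$.  Summing over $v$ gives
\[
  T(t) \equiv H_R(t)P(t^2) \pmod{t^{N+1}}.
\]
Multiply by $H_R(t^2)$ and use equation \eqref{equ:HP} with $t^2$ in
place of $t$.
\end{proof}

\begin{Theorem}
\label{thm:square}
Suppose that $M$ is independent up to degree $2w+s$.
\begin{enumerate}

  \item  We have $H_U(t)H_R(t) = H_M(t)^2$.

\smallskip

  \item  If $k$ has characteristic different from $2$, then
\[
  \dim_k U^- = \frac{\dim_k M \, ( \dim_k M - \dim_k R )}{2\dim_k R}.
\]

\end{enumerate}
\end{Theorem}

\begin{proof}
(i)  The module $U$ is a quotient of $M \otimes_k M$, so $H_U$ has
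degree at most $2w$.  Both sides of the congruence in Lemma
\ref{lem:dimension} are therefore polynomials of degree at most
$2w+s$.  They agree modulo $t^{2w+s+1}$, so they are equal.

(ii)  Comparing degrees in part (i) shows that $H_U$ has degree
exactly $2w-s$.  So $U^+$ and $U^-$ vanish above this degree, and $T$
has degree at most $2w-s$.

Consequently, $T(t)H_R(t^2)$ has degree at most $2w+s$.  The same is
true of $H_M(t^2)H_R(t)$, so the congruence in Lemma \ref{lem:trace}
is an equality too.  Setting $t=1$ in the two equalities gives
\begin{align*}
  \dim_k U^+ + \dim_k U^- & = (\dim_k M)^2 / \dim_k R, \\
  \dim_k U^+ - \dim_k U^- & = \dim_k M.
\end{align*}
Subtracting proves the formula.
\end{proof}

\begin{Corollary}
\label{cor:C}
Let $k$ have characteristic different from $2$.  Suppose that $M$ is
independent up to degree $2w+s$; for instance, that $\Tor^R_i(M,M) =
0$ for $1 \leq i \leq 2w+s$.  Then $\dim_k M \geq \dim_k R$, and
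equality implies that $M$ is free of rank one.
\end{Corollary}

\begin{proof}
The inequality holds because the right hand side of Theorem
\ref{thm:square}(ii) cannot be negative.

If equality holds, then $U^- = 0$, so the involution is the identity
on $U$.  It is then also the identity on the quotient
\[
  (M/\fm M) \otimes_k (M/\fm M),
\]
and this forces $\dim_k M/\fm M = 1$.  So $M$ is a quotient of a free
module of rank one.  The dimensions are equal, so $M$ is free.
\end{proof}

Recall that a module $C$ is semidualizing if the homothety $R
\rightarrow \Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C) = 0$ for $i
\geq 1$.

\begin{Corollary}
\label{cor:semidualizing}
Let $k$ have characteristic different from $2$, and let $C$ be a
graded semidualizing module.  If $\Tor^R_i(C,C) = 0$ for $1 \leq i
\leq 3s$, then $C$ is free of rank one.
\end{Corollary}

\begin{proof}
Shift the grading so that the lowest degree of $C$ is $0$, and apply
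the above notation to $M = C$.

The module $\Hom_R(F_i,C)$ is concentrated in degrees $\leq w-i$.  We
can therefore take Euler characteristics of $\Hom_R(F,C)$ in each
degree, and get
\[
  H_R(t) = P(t^{-1})H_C(t)
\]
in $\mathbb{Z}((t^{-1}))$.  By equation \eqref{equ:HP}, this implies
\[
  H_R(t)H_R(t^{-1}) = H_C(t)H_C(t^{-1}).
\]
The highest powers of $t$ show $w = s$, and setting $t=1$ shows
$\dim_k C = \dim_k R$.  Now Corollary \ref{cor:C} applies.
\end{proof}

\section{Canonical modules}
\label{sec:canonical}

This section proves Theorems A and B from the Introduction (Theorems
\ref{thm:A}, \ref{thm:level}, and \ref{thm:B}).

\begin{Theorem}
\label{thm:A}
Let $k$ have characteristic different from $2$.  If $\omega$ is
independent up to degree $3s$, then $R$ is Gorenstein.

In particular, $R$ is Gorenstein if $\Ext^i_R(\omega,R) = 0$ for $1
\leq i \leq 3s$.
\end{Theorem}

\begin{proof}
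By Remark \ref{rmk:omega}, the module $M = \omega$ has $w = s$ and
$\dim_k M = \dim_k R$.  So Corollary \ref{cor:C} says that $\omega$ is
free of rank one.

The last claim follows by equation \eqref{equ:ExtTor} and Remark
\ref{rmk:independent}.
\end{proof}

\begin{Remark}
Theorem \ref{thm:square}(i) holds in each characteristic.  So in
characteristic $2$, the vanishing of $\Ext^i_R(\omega,R)$ for $1 \leq
i \leq 3s$ still implies that $H_R$ divides $H_{\omega}^2$ in
$\mathbb{Z}[t]$.  Since $H_{\omega}$ is monic, it follows that $\dim_k
R_s = 1$.
\end{Remark}

\begin{Theorem}
\label{thm:level}
Let $k$ be arbitrary, and suppose that the socle of $R$ is $R_s$.  If
$\Ext^i_R(\omega,R) = 0$ for $1 \leq i \leq 2s-1$, then $R$ is
Gorenstein.
\end{Theorem}

\begin{proof}
Suppose that $R$ is not Gorenstein.  Then $\omega$ is generated by
$\omega_0$, which has dimension at least $2$.  So the degree $e$ part
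of $U = \omega \otimes_R \omega$ is spanned by tensors $x \otimes y$
with $x$ in $\omega_0$ and $y$ in $\omega_e$.  In particular, $U_e =
0$ for $e > s$.

We claim that $U_s = 0$ too.  Let $x$ be in $\omega_0$ and $y$ in
$\omega_s$.  Multiplication $R_s \times \omega_0 \rightarrow \omega_s
\cong k$ is a perfect pairing.  Hence there is a non-zero $a$ in $R_s$
with $ax = 0$, and an $x'$ in $\omega_0$ with $ax' = y$.  Then
\[
  x \otimes y = x \otimes ax' = ax \otimes x' = 0.
\]

It follows that $H_UH_R$ has degree at most $2s-1$.  By Lemma
\ref{lem:dimension}, it is congruent modulo $t^{2s}$ to
$H_{\omega}^2$, which is monic of degree $2s$.  Hence
\[
  H_U(t)H_R(t) = H_{\omega}(t)^2 - t^{2s}.
\]
Setting $t=1$ shows that $\dim_k R$ divides $(\dim_k R)^2 - 1$.  So $R
= k$, which is a contradiction.
\end{proof}

We now drop Setup \ref{set:blanket} and allow a base ring.

\begin{Proposition}
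\label{pro:base}
Let $Q$ be an artinian Gorenstein local ring whose residue field $k$
has characteristic different from $2$.  Let $R = R_0 \oplus \cdots
\oplus R_s$ be a commutative graded algebra with $R_0 = Q$ and $R_s
\neq 0$, which is finitely generated and free as a $Q$-module.  If
$\Ext^i_R(\omega_R,R) = 0$ for $1 \leq i \leq 3s$, then $R$ is
Gorenstein.
\end{Proposition}

\begin{proof}
The canonical module of $R$ is $\omega = \Hom_Q(R,Q)$.  We grade it by
$\omega_j = \Hom_Q(R_{s-j},Q)$, and note that it is free over $Q$.
Since $Q$ is self-injective and $R \cong \Hom_Q(\omega,Q)$, we have
\[
  \Ext^i_R(\omega,R) \cong \Hom_Q \big( \Tor^R_i(\omega,\omega),Q \big).
\]
The functor $\Hom_Q(-,Q)$ is faithful, so $\Tor^R_i(\omega,\omega) =
0$ for $1 \leq i \leq 3s$.

Set $R_+ = R_1 \oplus \cdots \oplus R_s$.  Since $R_+$ and $\omega$
are free over $Q$, the normalized bar resolution of $\omega$ relative
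to $Q$ is a free resolution over $R$.  So $\Tor^R_*(\omega,\omega)$ is
the homology of a complex $B$ with
\[
  B_i = \omega \otimes_Q R_+^{\otimes i} \otimes_Q \omega,
\]
where the tensor power is taken over $Q$.

Fix $e \leq 3s$.  The degree $e$ part of $B$ consists of finitely
generated free $Q$-modules, and it is zero in homological degrees $i >
e$.  By the first paragraph, it is exact in positive homological
degrees, so it is a finite free resolution of its zeroth homology.

A finitely generated module of finite projective dimension over an
artinian local ring is free.  Hence this resolution splits, and it
remains exact in positive homological degrees after tensoring with
$k$.

But $B \otimes_Q k$ is the corresponding complex for the algebra
$\overline{R} = R \otimes_Q k$ and its canonical module
$\overline{\omega} = \omega \otimes_Q k$.  So $\overline{\omega}$ is
independent up to degree $3s$, and $\overline{R}$ is Gorenstein by
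Theorem \ref{thm:A}.

Thus $\overline{\omega}$ is cyclic.  By Nakayama's Lemma, $\omega$ is
cyclic, so $R$ is Gorenstein.
\end{proof}

\begin{Theorem}
\label{thm:B}
Let $(Q,\fn,k)$ be a Gorenstein local ring, with $k$ of characteristic
different from $2$.  Let $R = \bigoplus_{j \geq 0} R_j$ be a finitely
generated flat commutative $Q$-algebra with $R_0 = Q$.  Suppose that
$\overline{R} = R \otimes_Q k$ is Cohen--Macaulay and has a
homogeneous system of parameters $\overline{y}$ such that
$\overline{R}/(\overline{y})$ has top degree $s$.

Set $\fM = \fn \oplus R_1 \oplus R_2 \oplus \cdots$ and $S = R_{\fM}$.
Then $S$ is Cohen--Macaulay and has a canonical module $\omega_S$.  If
\[
  \Ext^i_S(\omega_S,S) = 0
  \;\; \mbox{for} \;\; 1 \leq i \leq \dim S + 3s,
\]
then $S$ is Gorenstein.
\end{Theorem}

\begin{proof}
Each $R_j$ is a finitely generated flat $Q$-module, hence free.  Lift
$\overline{y}$ to a sequence $y = y_1, \ldots, y_c$ of homogeneous
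elements of $R$.

In each degree, multiplication by $y_1$ is a map of finitely generated
free $Q$-modules which is injective modulo $\fn$.  It is hence split
injective.  So $y_1$ is regular on $R$, and $R/(y_1)$ is free over $Q$
in each degree.  By induction, $y$ is $R$-regular and $R/(y)$ is free
over $Q$ in each degree.  Its reduction modulo $\fn$ is
$\overline{R}/(\overline{y})$, so it has top degree $s$.

Let $x$ be a maximal $Q$-regular sequence in $\fn$.  Then $z = y,x$ is
$R$-regular, and $R/(z)$ is an artinian local ring which equals
$S/(z)$.  So $S$ is Cohen--Macaulay, and the length of $z$ is $\dim
S$.  Moreover, $S$ is a quotient of a Gorenstein local ring, so it has
a canonical module.

By Remark \ref{rmk:reduction}, the ring $R/(z)$ satisfies
\eqref{equ:vanishing} for $1 \leq i \leq 3s$.  It is a free graded
algebra of top degree $s$ over the artinian Gorenstein ring $Q/(x)$,
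so it is Gorenstein by Proposition \ref{pro:base}.  Hence $S$ is
Gorenstein.
\end{proof}

\begin{Corollary}
Let $R$ be a standard graded Cohen--Macaulay algebra over a field of
characteristic different from $2$, with dimension $d$ and
Castelnuovo--Mumford regularity $s$.  If $R$ is not Gorenstein, then
\[
  \Ext^i_R(\omega_R,R) \neq 0
  \;\; \mbox{for some} \;\; 1 \leq i \leq d + 3s.
\]
\end{Corollary}

\begin{proof}
A field extension changes neither the hypotheses nor the conclusion,
so we can assume that the field is infinite.  There is then a linear
system of parameters, and the quotient by it has top degree $s$.

The ring $R$ is Gorenstein if and only if its localization at the
homogeneous maximal ideal is Gorenstein.  So the result follows from
Theorem \ref{thm:B} with $Q$ equal to the field.
\end{proof}

\end{document}
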